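\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\lrn}{\mathsf{Learn}}
\newcommand{\para}{\mathsf{Para}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\subt}{\mathrm{sub}}
\newcommand{\mul}{\mathrm{mul}}

\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\title{Functor as Backprop:\\ A characterisation of compositional learning rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

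\begin{document}
\maketitle

\begin{abstract}
Fong, Spivak and Tuy\'eras showed that gradient descent gives a monoidal functor
from parametrised functions to learners, provided that a certain derivative of
the error function is invertible. We prove a converse, and replace their
sufficient condition by a necessary and sufficient one. With parameter spaces
taken up to isometry, \emph{every} functor that equips differentiable
parametrised functions with updates and requests performs backpropagation. No
continuity, linearity or monoidality is assumed. We determine exactly which error
functions give a functor, which give a monoidal functor, and which give a
continuous one; the three answers differ. We also describe all strong symmetric
monoidal functors from smooth parametrised functions to learners, in terms of
backpropagation over a $C^\infty$-ring followed by a linear optimiser.
\end{abstract}

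\section{Introduction}

Large learning systems are assembled from small parts, and each part is trained
using only the messages that its neighbours send it. Fong, Spivak and Tuy\'eras
\cite{FST} gave this modularity an algebraic form. They defined a category
$\para$ of differentiable parametrised functions $I\colon P\times A\to B$, and a
category $\lrn$ in which such a function is accompanied by an \emph{update} $U$,
which improves the parameter, and a \emph{request} $r$, which supplies a training
label to the previous unit. A modular training method is then a functor
$\para\to\lrn$.

Their main theorem constructs such functors. Take a step size $\ve>0$ and an
error function $e\colon\rr\times\rr\to\rr$, and put
$g_x(y)=\frac{\partial e}{\partial x}(x,y)$. If every $g_x\colon\rr\to\rr$ is
invertible, then gradient descent on the total error $\sum_j e(I_j(p,a),b_j)$ is
the update of a strong symmetric monoidal functor \cite[Theorem III.2]{FST}.

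Later work has extended this construction by changing the setting. Jacobs and
Sprunger pass whole loss functions backwards \cite{JS}. Cruttwell, Gavranovi\'c,
Ghani, Wilson and Zanasi accommodate many losses and optimisers by attaching them
to a network after it has been differentiated, so that the loss is no longer part
of the functor \cite{CGGWZ}. Spivak obtains functors for gradient descent and for
dynamics with momentum from the cotangent bundle \cite{Spi}. Each of these starts
from differentiation and deduces compositionality. Two questions remain. For which
error functions does a functor $\para\to\lrn$ exist? And are there functors that
have nothing to do with derivatives?

We answer both. Throughout, parameter spaces are taken up to isometry; the need for
this is explained in Remark~\ref{rem.equiv}. Write $\cc$ for the cardinality
of $\rr$.

\begin{theorem*}
Let $L\colon\para\to\lrn$ be any functor that is the identity on objects and sends
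each $(P,I)$ to a learner of the form $(P,I,U,r)$. Then there is a unique family of
functions $\theta_x\colon\rr^n\to\rr^n$, for $n\ge0$ and $x\in\rr^n$, such that, up
to equivalence of learners,
\[
 U(p,a,b)=p-D_pI(p,a)^{\top}\theta_{I(p,a)}(b),\qquad
 \theta_a\big(r(p,a,b)\big)=D_aI(p,a)^{\top}\theta_{I(p,a)}(b).
\]
If $\frac{\partial e}{\partial x}$ is not identically zero, gradient descent for
$e$ is the update of such a functor if and only if one of the following holds:
\begin{itemize}
\item[(i)] every $g_x$ is a bijection;
\item[(ii)] every $g_x$ takes each real value $\cc$ times;
\item[(iii)] for some infinite cardinal $\nu$, every $g_x$ has exactly one zero and
takes each non-zero value exactly $\nu$ times.
\end{itemize}
The functor can be chosen strong symmetric monoidal exactly in cases (i) and (ii).
\end{theorem*}

We draw attention to three consequences. First, backpropagation is forced. The
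category $\lrn$ consists of bare sets and functions, yet the transposed Jacobian
appears in every functor of this kind. If the $\theta_x$ are bijections, they
determine the functor.

Second, the status of the invertibility hypothesis is settled. Leaving aside errors
with zero gradient, it is necessary for a monoidal functor when $e$ is $C^2$, but not
when $e$ is only $C^1$. It is always necessary if updates and requests are to be
continuous.

Third, the hypothesis disappears as soon as continuum many labels are unused, as they
are in every classification task. In particular we obtain monoidal functors for
cross entropy, a case left open in \cite[Section VII-A]{FST}.

\subsection*{Overview}
Section~\ref{sec.cats} fixes the two categories. Section~\ref{sec.rules} states the
converse theorem. In Section~\ref{sec.mon} we let a functor change both objects and
parameter spaces, and describe all the monoidal ones. Section~\ref{sec.errors} gives
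the existence criteria, for total errors that need not be sums over coordinates.
Cross entropy is treated in Section~\ref{sec.ce}, and Section~\ref{sec.discuss}
examines the hypotheses and related work. The longer proofs are in the appendix. We
use the axiom of choice freely.

\section{The categories of learners and parametrised functions}\label{sec.cats}

We begin by recalling the definitions of \cite{FST}.

\begin{definition}
A \emph{learner} from a set $A$ to a set $B$ consists of a set $P$ and functions
\[
 I\colon P\times A\to B,\qquad U\colon P\times A\times B\to P,\qquad
 r\colon P\times A\times B\to A,
\]
called its implementation, update and request. An \emph{equivalence}
$(P,I,U,r)\to(P',I',U',r')$ is a bijection $h\colon P\to P'$ with
$I'(hp,a)=I(p,a)$, $U'(hp,a,b)=hU(p,a,b)$ and $r'(hp,a,b)=r(p,a,b)$.
\end{definition}

We call the last argument of $U$ and $r$ the \emph{label}. Sets and equivalence
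classes of learners form a symmetric monoidal category $\lrn$ \cite{FST}. The
composite of $(P,I,U,r)\colon A\to B$ and $(Q,J,V,s)\colon B\to C$ has parameter set
$P\times Q$ and implementation $J(q,I(p,a))$. Given a label $y\in C$, put
$b=s(q,I(p,a),y)$. The update and request of the composite are then
\[
 \big(U(p,a,b),\,V(q,I(p,a),y)\big)\qquad\text{and}\qquad r(p,a,b).
\]
The identity has a one-point parameter set and returns its label as its request. The
monoidal product $\parallel$ is the cartesian product on objects, and runs learners
side by side. We write composition in diagrammatic order, using a semicolon.

\begin{definition}
The symmetric monoidal category $\para$ has as objects the spaces $\rr^n$, $n\ge0$. A
morphism $A\to B$ is a pair $(P,I)$ with $P=\rr^k$ and $I\colon P\times A\to B$
differentiable. We identify $(P,I)$ with $(P,I')$ if $I'(\varphi(p),a)=I(p,a)$ for an
isometry $\varphi$ of $P$. Composites and monoidal products are formed as for
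implementations. The subcategory given by smooth $I$ is $\para^\infty$.
\end{definition}

\begin{remark}\label{rem.equiv}
In \cite{FST}, $\varphi$ may be any differentiable bijection. As observed in
\cite{CGGWZ}, gradient descent does not respect that relation. For instance, the
parametrised constants $p\mapsto p$ and $p\mapsto2p$ are identified, but one gradient
step moves the output of the second four times as far as that of the first.
Proposition~\ref{prop.isom} will show that isometries are exactly the
reparametrisations that can be kept.
\end{remark}

A morphism with $P=\rr^0$ is a \emph{plain} function. Let
$\kappa_{P,A}=(P,\id_{P\times A})\colon A\to P\times A$, and let
$\kappa_P=\kappa_{P,\rr^0}$. As in the treatment of weight tying in \cite{FST}, every
morphism factors as
\begin{equation}\label{eq.factor}
 (P,I)=\kappa_{P,A}\,;I,\qquad \kappa_{P,A}=\kappa_P\parallel\id_A,
\end{equation}
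where the last factor $I$ is regarded as a plain function.

\section{Learning rules and backpropagation}\label{sec.rules}

In this section we consider functors that add an update and a request to each
parametrised function, and change nothing else.

\begin{definition}
A \emph{learning rule} is an identity-on-objects functor $L\colon\para\to\lrn$ such
that each $L(P,I)$ has a representative of the form $(P,I,U,r)$. It is
\emph{continuous} if $U$ and $r$ can be chosen continuous whenever $I$ is $C^1$. It is
\emph{monoidal} if it admits the structure of a strong symmetric monoidal functor.

A \emph{signal} is a family of functions $\theta_x\colon\rr^n\to\rr^n$, indexed by
$n\ge0$ and $x\in\rr^n$.
\end{definition}

\begin{theorem}\label{thm.converse}
For every learning rule $L$ there is a unique signal $\theta$ such that each $L(P,I)$
has a representative $(P,I,U,r)$ satisfying
\begin{align}
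 U(p,a,b)&=p-D_pI(p,a)^{\top}\theta_{I(p,a)}(b),\label{eq.update}\\
 \theta_a\big(r(p,a,b)\big)&=D_aI(p,a)^{\top}\theta_{I(p,a)}(b).\label{eq.request}
\end{align}
\end{theorem}

The proof is in Appendix~\ref{app.converse}. The signal is read off from the updates
of the $\kappa_P$. Functoriality makes it transform like a covector along isometric
embeddings, and we extend this first to lines, then to curves, and then to all
differentiable functions.

We call $\theta$ the \emph{signal of $L$}. If $E_n\colon\rr^n\times\rr^n\to\rr$ are
total errors, differentiable in their first argument, and
$\theta_x(y)=\ve\nabla_xE_n(x,y)$, then \eqref{eq.update} is gradient descent.
Equation \eqref{eq.request} is backpropagation.

\begin{remark}\label{rem.onto}
If the signal of a learning rule is non-zero, then every $\theta_x$ is surjective.
Indeed, suppose $\theta_z(y)=\eta\ne0$. Given $x$ and $\xi$, apply \eqref{eq.request}
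to an affine function $f$ with $f(x)=z$ and $Df^\top\eta=\xi$.
\end{remark}

In the other direction, the construction of \cite{FST} extends to requests that carry
more than a gradient.

\begin{proposition}\label{prop.construct}
Let $G$ be a functor from the category of spaces $\rr^n$ and linear maps to the
category of sets, let $\tau\colon G(\rr^n)\to\rr^n$ be natural, and let
$c_x\colon\rr^n\to G(\rr^n)$ be a bijection for each $x\in\rr^n$. Put
$\theta_x=\tau c_x$. Then \eqref{eq.update} and
\[
 r(p,a,b)=c_a^{-1}\,G\big(D_aI(p,a)^\top\big)\,c_{I(p,a)}(b)
\]
define a learning rule with signal $\theta$.
\end{proposition}

\begin{proof}
Requests respect identities and composites by the chain rule and the functoriality of
$G$. Naturality of $\tau$ gives \eqref{eq.request}. So the composite of the images of
$(P,I)$ and $(Q,J)$, at output $z$ and label $y$, subtracts
$(D_pI^\top D_bJ^\top\theta_z(y),\,D_qJ^\top\theta_z(y))$ from $(p,q)$. By the chain
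rule, this is \eqref{eq.update} for the composite function.

Finally, suppose $I(p,a)=I'(\varphi(p),a)$, where $\varphi(p)=Op+v$ and $O$ is
orthogonal. At corresponding points we have $OD_pI^\top=(D_pI')^\top$ and $D_aI=D_aI'$,
so $\varphi$ is an equivalence between the two learners.
\end{proof}

\section{Monoidal functors into $\lrn$}\label{sec.mon}

A learning rule cannot process several examples at once, nor remember anything other
than its parameter. We now allow both, by considering arbitrary strong symmetric
monoidal functors.

Recall that a \emph{$C^\infty$-ring} is a set $\cA$ with an operation $\cA^n\to\cA$ for
each smooth $f\colon\rr^n\to\rr$, compatibly with projections and composition
\cite{MR}. We denote this operation by $f$ too. In particular $\cA$ is a commutative
$\rr$-algebra, and a smooth function has a Jacobian with entries in $\cA$ at each
$a\in\cA^n$.

Let $M$ be an $\cA$-module of the same cardinality as $\cA$. We fix a bijection between
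them, and use it to regard labels and requests as tuples of elements of $M$.

\begin{definition}
An \emph{optimiser} is a set $S$ with functions $\pi\colon S\to\cA$ and
$u\colon S\times M\to S$. It is \emph{linear} if $S$ is a real vector subspace of
$\cA^{\nn}$ that contains $\mathbf 1=(1,1,\dots)$ and is closed under the shift
$T(s_0,s_1,\dots)=(s_1,s_2,\dots)$, and if
\[
 \pi(s)=s_0,\qquad u(s,m)=Ts-\ell(m)
\]
for some $\rr$-linear map $\ell\colon M\to S$.
\end{definition}

A state of a linear optimiser lists the values that a parameter will take if no
further messages arrive, and $\ell(m)$ is the correction caused by the message $m$.

An optimiser turns a smooth $(\rr^k,I)\colon\rr^n\to\rr^{n'}$ into a learner
$\cA^n\to\cA^{n'}$ with parameter set $S^k$. At $s\in S^k$, $a\in\cA^n$ and
$m\in M^{n'}$, its implementation, update and request are
\begin{equation}\label{eq.general}
 I(\pi s,a),\qquad u\big(s,D_pI(\pi s,a)^\top m\big),\qquad D_aI(\pi s,a)^\top m,
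\end{equation}
with $\pi$ and $u$ applied in each coordinate.

\begin{theorem}\label{thm.monoidal}
For every $\cA$, $M$ and linear optimiser, \eqref{eq.general} defines a strong
symmetric monoidal functor $\para^\infty\to\lrn$. Conversely, every strong symmetric
monoidal functor $\para^\infty\to\lrn$ is monoidally isomorphic to one given by
\eqref{eq.general}, for an optimiser that is either empty or admits a surjection,
commuting with $\pi$ and $u$, onto a linear optimiser.
\end{theorem}

The surjection only merges states that behave identically. For learning rules the
description is simpler, and it covers all differentiable functions.

\begin{corollary}\label{cor.monoidal}
The monoidal learning rules are exactly the rules of
Proposition~\ref{prop.construct} in which $G(\rr^n)=M^n$ for a real vector space $M$,
matrices act in the usual way, and $\tau$ applies one linear functional
$\ell\colon M\to\rr$ in each coordinate.
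\end{corollary}

Both statements are proved in Appendix~\ref{app.monoidal}.

\begin{example}[Batches and momentum]
The functors of \cite{FST} are all isomorphic to the one with $\cA=M=\rr$,
$S=\rr\mathbf 1$ and $\ell(m)=m\mathbf 1$; the isomorphism absorbs the error function
and the step size. Taking $\cA=M=\rr^N$ with pointwise operations, $S=\rr\mathbf 1$ and
$\ell(m)=\frac{\ve}{N}(\sum_im_i)\mathbf 1$ gives descent on batches of size $N$. Taking
$\cA=M=\rr$, with $S$ spanned by $\mathbf 1$ and $(\rho^t)_t$ for some $0<\rho<1$, and
$\ell(m)_t=\ve m(1+\rho+\dots+\rho^t)$, gives descent with momentum $\rho$.
\end{example}

\section{From error functions to functors}\label{sec.errors}

By Theorem~\ref{thm.converse}, asking which errors give functors is a case of asking
which signals belong to learning rules. The zero signal belongs to a continuous
monoidal rule: take $M=\rr$, $\ell=0$ and $c_x=\id$ in Corollary~\ref{cor.monoidal}.

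Call a sequence of cardinals $1\le\mu_n\le\cc$ \emph{admissible} if it is
non-decreasing and $\mu_n<\mu_{n+1}$ implies $\mu_{n+2}=\cc$.

\begin{theorem}\label{thm.exist}
Let $\theta$ be a non-zero signal.
\begin{itemize}
\item[(a)] It is the signal of a learning rule if and only if there are admissible
sequences $(\zeta_n)_{n\ge0}$ and $(\nu_n)_{n\ge1}$ such that
$|\theta_x^{-1}(0)|=\zeta_n$ and $|\theta_x^{-1}(\xi)|=\nu_n$ for all $x\in\rr^n$ and all
non-zero $\xi\in\rr^n$.
\item[(b)] It is the signal of a monoidal learning rule if and only if either all the
$\theta_x$ are bijections, or all fibres of all the $\theta_x$ with $n\ge1$ have
cardinality $\cc$.
\item[(c)] It is the signal of a continuous learning rule if and only if
$(x,y)\mapsto\theta_x(y)$ is continuous for each $n$ and all the $\theta_x$ are
bijections.
\end{itemize}
If (b) holds and $\theta_x(y)_i=\theta_{x_i}(y_i)$ for all $x$, $y$ and $i$, then the
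coherence maps can be taken to be the usual identifications
$\rr^n\times\rr^{n'}\cong\rr^{n+n'}$.
\end{theorem}

The proof is in Appendix~\ref{app.exist}. Specialising to the errors of \cite{FST}
completes the theorem stated in the introduction.

\begin{corollary}\label{cor.errors}
Let $\ve>0$, and let $e\colon\rr\times\rr\to\rr$ be differentiable in its first
variable, with $\frac{\partial e}{\partial x}$ not identically zero. Gradient descent
for $e$ with step size $\ve$ is the update of a learning rule if and only if one of the
conditions (i), (ii), (iii) of the introduction holds. The rule can be chosen monoidal if
and only if (i) or (ii) holds. It can be chosen continuous if and only if (i) holds and
$\frac{\partial e}{\partial x}$ is continuous.
\end{corollary}

\begin{proof}
The signal is $\theta_x(y)_i=\ve g_{x_i}(y_i)$, so its fibres are products of fibres of
the $g_{x_i}$. Suppose that the condition in (a) holds, and put $\zeta=\zeta_1$ and
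$\nu=\nu_1$. Then $\zeta_n=\zeta^n$. Comparing the fibres over $(1,0)$ and $(1,1)$ gives
$\nu\zeta=\nu^2$.

If $\zeta>1=\zeta_0$, admissibility gives $\zeta^2=\cc$. Hence $\zeta=\cc$ and then
$\nu=\cc$, which is (ii). If $\zeta=1$, then $\nu=\nu^2$, so $\nu$ is $1$ or infinite,
which is (i) or (iii). Conversely, in each of the three cases $(\nu_n)$ is constant and
$(\zeta_n)$ is $(1,1,1,\dots)$ or $(1,\cc,\cc,\dots)$. The other claims follow from (b)
and (c).
\end{proof}

\begin{example}[A monoidal functor without invertibility]
Let $g$ be the first coordinate of a continuous surjection $\rr\to\rr^2$. Then
$e(x,y)=\int_0^{x-y}g(t)\,dt$ is $C^1$ and satisfies (ii). No $C^2$ error satisfies
(ii). Indeed, $g_x$ would be $C^1$, so it would have a regular value by Sard's theorem,
and the fibre over a regular value is discrete.
\end{example}

\begin{example}[A functor that cannot be monoidal]
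Let $g(t)=t\exp(t\sin t)$, and again put $e(x,y)=\int_0^{x-y}g(t)\,dt$. This error is
analytic and non-negative, and it vanishes only when $x=y$. The function $g$ is odd and
has one zero. It tends to $\infty$ along $t=\frac\pi2+2\pi j$ and to $0$ along
$t=\frac{3\pi}2+2\pi j$, and its fibres are discrete. Thus (iii) holds with
$\nu=\aleph_0$.
\end{example}

\section{Example: cross entropy}\label{sec.ce}

The cross entropy $e(x,y)=-y\ln x-(1-y)\ln(1-x)$ is defined only for $0<x<1$, and it is
usually averaged over the coordinates. Put $w(x)=x(1-x)$ for $0<x<1$ and $w(x)=1$
otherwise, and consider the signal
\[
 \theta_x(y)_i=\frac{\ve}{n}\cdot\frac{x_i-y_i}{w(x_i)}\qquad(x,y\in\rr^n).
\]
It equals $\ve$ times the gradient of the averaged cross entropy wherever the latter is
defined. Every $\theta_x$ is bijective, so Theorem~\ref{thm.exist}(b) gives a monoidal
learning rule on the whole of $\para$. For $I\colon P\times\rr^n\to\rr^{n'}$ with
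$n,n'\ge1$, equation \eqref{eq.request} yields
\[
 r(p,a,b)_i=a_i-\frac{n}{n'}\,w(a_i)\sum_j
 \frac{I_j(p,a)-b_j}{w(I_j(p,a))}\,\frac{\partial I_j}{\partial a_i}(p,a),
\]
which extends the request proposed in \cite{FST}. No choice of values outside $(0,1)$
gives a continuous rule, because $\theta_x(0)$ is unbounded as $x\in\rr$ increases to $1$.

Other familiar errors fail more seriously. The Huber error has bounded gradient, so by
Remark~\ref{rem.onto} no learning rule follows it at every label. This obstruction
vanishes if some labels are reserved for use as requests.

\begin{corollary}\label{cor.labels}
For each $n\ge1$, let $X_n\subseteq\rr^n$ be open, let $Y_n\subseteq\rr^n$ have complement
of cardinality $\cc$, and let $E_n\colon X_n\times Y_n\to\rr$ be differentiable in its
first argument. For every $\ve>0$ there is a monoidal learning rule with
\[
 U(p,a,b)=p-\ve\nabla_pE_n(I(p,a),b)\qquad\text{whenever $I(p,a)\in X_n$ and $b\in Y_n$.}
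\]
\end{corollary}

\begin{proof}
For $y\in Y_n$, let $\theta_x(y)$ be $\ve\nabla_xE_n(x,y)$ if $x\in X_n$, and $0$
otherwise. On $\rr^n\setminus Y_n$, let $\theta_x$ be a bijection onto
$\rr^n\times\rr$ followed by the projection to $\rr^n$. All fibres have cardinality
$\cc$, so Theorem~\ref{thm.exist}(b) applies.
\end{proof}

This covers softmax cross entropy with labels in the simplex, and logistic loss with
labels $\pm1$. It also covers any differentiable error at almost every label, since the
complement of $Y_n$ may be a Cantor set of measure zero.

\section{Discussion}\label{sec.discuss}

We have seen that functoriality forces backpropagation, and that the existence of a
functor for a given error is decided by counting the labels that produce each gradient.
We end by examining the hypotheses that remain.

\subsection{Other reparametrisations}

The equivalence relation on $\para$ cannot be enlarged by any further bijection.

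\begin{proposition}\label{prop.isom}
Let $L$ be a learning rule with non-zero signal, and let $\varphi\colon P\to P$ be a
differentiable bijection. If $L(P,\varphi)=L(\kappa_P)$, then $\varphi$ is an isometry.
\end{proposition}

\begin{proof}
Comparing implementations shows that the equivalence between the two learners is
$\varphi$. Put $N=D\varphi(0)^\top$. By \eqref{eq.update} and Remark~\ref{rem.onto},
$\varphi(-N\xi)=\varphi(0)-\xi$ for every $\xi$. So $N$ is injective, hence invertible,
and $\varphi(p)=\varphi(0)+N^{-1}p$. Differentiating gives $N^\top=N^{-1}$.
\end{proof}

Thus, under the relation used in \cite{FST}, no learning rule ever changes a parameter.

One may instead shrink the relation, allowing only permutations of coordinates.
This does not change the answers in Section~\ref{sec.errors}. The proofs of
necessity use isometries only through the equations $L(P,\varphi)=L(\kappa_P)$, and these
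hold automatically once updates are required to have the form \eqref{eq.update}.

The faithfulness asserted in \cite{FST} cannot be retained, under any of these relations.
The morphisms $\rr^0\to\rr^0$ with parameter spaces $\rr$ and $\rr^2$ are distinct. By
\eqref{eq.update} their updates fix every parameter, so any bijection $\rr\to\rr^2$ is an
equivalence between their images.

\subsection{Non-differentiable activations}

Bolte and Pauwels \cite{BP} showed that automatic differentiation of programs containing
$\mathrm{ReLU}(x)=\max(x,0)$ depends on the program and not just on the function computed.
No other learning rule can repair this.

\begin{proposition}
In the definition of $\para$, replace the differentiable functions by any class that is
closed under composition and tupling and contains $\mathrm{ReLU}$ and the affine maps.
Then every learning rule has trivial updates: $U(p,a,b)=p$.
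\end{proposition}

\begin{proof}
We use the notation of Appendix~\ref{app.converse}. The arguments there establish
\eqref{eq.split}, and the goodness of isometric embeddings and of affine lines, using
affine maps alone. The class contains
$H(s,t)=\max(0,\min(s,t))+\min(0,\max(s,t))$, which vanishes on both axes and satisfies
$H(t,t)=t$. For $y\in\rr$, let $(\xi_1,\xi_2)=\theta_0(H_0^*y)$. Restricting to the axes
gives $\xi_1=\xi_2=0$, and restricting to the diagonal gives
$\theta_0(y)=\xi_1+\xi_2=0$. Restricting to coordinate lines now shows that every
$\theta_x$ vanishes. The claim follows from \eqref{eq.split} and \eqref{eq.factor}.
\end{proof}

\subsection{Related rigidity results}

Artstein-Avidan, K\"onig and Milman \cite{AKM} showed, without assuming linearity or
continuity, that the chain rule nearly determines the derivative in one variable. Their
chain rule is an equation between real numbers, whereas our requests are arbitrary
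functions between sets.

Two steps in the proof of Theorem~\ref{thm.monoidal} have direct precedents. The
construction of $M$ is a contravariant version of the identification of Beck modules over
a $C^\infty$-ring with ordinary modules; see \cite{DK,Ste}. The linearity of the optimiser
extends, to optimisers with arbitrary state, the observation that a memoryless
coordinatewise update commuting with orthogonal maps is linear; see Singh \cite{Sin}.

We have not described the functors that are neither monoidal nor learning rules. Nor do
we determine which functors of Theorem~\ref{thm.monoidal} extend from smooth to
differentiable functions when $\cA\ne\rr$.

\appendices

\section{Proof of Theorem~\ref{thm.converse}}\label{app.converse}

Fix a learning rule $L$. An equivalence of learners preserves implementations. So if
$p\mapsto I(p,-)$ is injective, then $L(P,I)$ has exactly one representative of the form
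$(P,I,U,r)$. This applies to plain functions and to the $\kappa_{P,A}$.

For a plain function $f\colon A\to B$, write $f_a^*\colon B\to A$ for the request of $L(f)$
at the input $a$. Functoriality says that
\[
 \id_a^*=\id,\qquad (g\circ f)_a^*=f_a^*\circ g_{f(a)}^*.
\]
Given a signal $\theta$, call $f$ \emph{good at $a$} if
\[
 \theta_a(f_a^*y)=Df(a)^\top\theta_{f(a)}(y)\qquad\text{for all }y\in B,
\]
and \emph{good} if this holds for every $a$.

\begin{lemma}\label{lem.good}
Let $\theta$ be any signal for which all isometric embeddings are good. Then all
differentiable functions are good.
\end{lemma}

\begin{proof}
We use two principles. First, if $f$ is good at $a$ and $g$ is good at $f(a)$, then
$g\circ f$ is good at $a$, by the chain rule. Second, let $j_i(t)=a+te_i$ be the coordinate
lines through $a$. If each $f\circ j_i$ is good at $0$, then $f$ is good at $a$. Indeed,
$j_i$ is an isometric embedding, so
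\[
 \langle e_i,\theta_a(f_a^*y)\rangle=\theta_0\big((f\circ j_i)_0^*y\big)
 =\langle Df(a)e_i,\theta_{f(a)}(y)\rangle .
\]
It therefore suffices to prove that every differentiable curve $\gamma\colon\rr\to B$ is
good at $0$. For $w\in\rr$, write $w^*$ for the request at $0$ of $t\mapsto wt$.

\paragraph{Constants}
If $\gamma$ is constant, then $\gamma(-t)=\gamma(t)$, so $\gamma_0^*y=(-1)^*\gamma_0^*y$.
Since $t\mapsto-t$ is good, $\theta_0(\gamma_0^*y)=-\theta_0(\gamma_0^*y)$. This number is
therefore $0$, and $\gamma$ is good at $0$.

\paragraph{Lines}
The projection $(s,t)\mapsto s$ restricts to the identity on one axis and to a constant on
the other, so it is good at the origin. For $|w|\le1$, precomposing with the isometric
embedding $t\mapsto(wt,\sqrt{1-w^2}\,t)$ shows that $t\mapsto wt$ is good at $0$. If also
$w\ne0$, then
\[
 \theta_0(y)=\theta_0\big(w^*(w^{-1})^*y\big)=w\,\theta_0\big((w^{-1})^*y\big),
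\]
so $t\mapsto w^{-1}t$ is good at $0$ too. Every non-constant affine line $t\mapsto b+tv$ is
a scalar multiplication followed by an isometric embedding. Hence all affine lines are good
at $0$.

\paragraph{Curves}
Write $\gamma(t)=b+tv+\rho(t)$, where $\rho$ is differentiable, $\rho(0)=0$ and
$\rho(t)=o(t)$. Define $H\colon\rr^2\to B$ by $H(0,0)=b$ and, elsewhere,
\[
 H(s,t)=b+sv+\frac{2st}{s^2+t^2}\,\rho(s).
\]
This function is differentiable away from the origin. It is also differentiable at the
origin, because its last term has norm at most $\lVert\rho(s)\rVert=o(\lVert(s,t)\rVert)$.
We have $H(s,0)=b+sv$ and $H(0,t)=b$, so $H$ is good at the origin. The line
$t\mapsto(t,t)$ is good at $0$, and $H(t,t)=\gamma(t)$. Thus $\gamma$ is good at $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.converse}]
Let $U_{P,A}$ and $r_{P,A}$ be the update and request of $L(\kappa_{P,A})$, and let
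$U_P\colon P\times P\to P$ be the update of $L(\kappa_P)$. Equation \eqref{eq.update} for
$\kappa_P$ forces us to put
\[
 \theta_p(y)=p-U_P(p,y).
\]
This proves uniqueness. We now verify the hypothesis of Lemma~\ref{lem.good}.

\paragraph{Isometries}
Let $\varphi(p)=Op+v$ be an isometry of $P$. In $\para$ we have
$\kappa_P\,;\varphi=(P,\varphi)=\kappa_P$. The learner $L(\kappa_P)\,;L(\varphi)$ has
implementation $\varphi$ and update $U_P(p,\varphi_p^*y)$. Comparing implementations, its
equivalence with $L(\kappa_P)$ must be $\varphi$. Hence
\[
 U_P(\varphi(p),y)=\varphi\big(U_P(p,\varphi_p^*y)\big),\qquad\text{that is,}\qquad
 \theta_{\varphi(p)}(y)=O\,\theta_p(\varphi_p^*y).
\]
As $O^{-1}=O^\top$, the function $\varphi$ is good.

\paragraph{Embeddings}
The composite $\kappa_A\,;\kappa_{P,A}$ equals $\kappa_{P\times A}$, through the isometry
that swaps $A$ and $P$. Comparing implementations, the equivalence between their images must
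be this swap. Comparing updates then gives
\begin{equation}\label{eq.split}
 \theta_{(p,a)}(y)=\Big(p-U_{P,A}(p,a,y),\ \theta_a\big(r_{P,A}(p,a,y)\big)\Big).
\end{equation}
Next regard $a\in A$ as a plain function $\rr^0\to A$, and let $i_a(p)=(p,a)$. Both
$a\,;\kappa_{P,A}$ and $\kappa_P\,;i_a$ equal $(P,i_a)$. Since $i_a$ is injective, the two
resulting updates coincide:
\[
 U_{P,A}(p,a,y)=U_P\big(p,(i_a)_p^*y\big).
\]
By \eqref{eq.split}, the $P$-component of $\theta_{(p,a)}(y)$ is therefore
$\theta_p((i_a)_p^*y)$. This says that $i_a$ is good. Every isometric embedding is some
$i_0$ followed by an isometry, and so is good.

\paragraph{Parametrised functions}
By Lemma~\ref{lem.good}, every differentiable $I\colon P\times A\to B$ is good. By
\eqref{eq.factor}, $L(P,I)$ has the representative with
\begin{equation}\label{eq.standard}
 U(p,a,b)=U_{P,A}\big(p,a,I^*_{(p,a)}b\big),\qquad
 r(p,a,b)=r_{P,A}\big(p,a,I^*_{(p,a)}b\big).
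\end{equation}
Put $y=I^*_{(p,a)}b$ in \eqref{eq.split}. The left side becomes
$DI(p,a)^\top\theta_{I(p,a)}(b)$, and the two components of the resulting equation are
\eqref{eq.update} and \eqref{eq.request}.
\end{proof}

\section{Proofs of Theorem~\ref{thm.monoidal} and Corollary~\ref{cor.monoidal}}
\label{app.monoidal}

\begin{proof}[Proof of Theorem~\ref{thm.monoidal}]
The chain rule is an identity between smooth functions, so it holds over $\cA$. Hence
\eqref{eq.general} respects composites. It visibly respects identities, monoidal products
and symmetries. Suppose that the optimiser is linear, and let $\varphi(p)=Op+v$ be an
isometry of $\rr^k$. The bijection $h(s)=Os+v\mathbf 1$ of $S^k$ satisfies
$\pi h=\varphi\pi$ and $u(hs,Om)=h\,u(s,m)$. It is therefore an equivalence between the
images of two parametrised functions related by $\varphi$. This proves the first statement.

Now let $L\colon\para^\infty\to\lrn$ be strong symmetric monoidal.

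\paragraph{The ring}
Put $\cA=L(\rr)$. The coherence maps give isomorphisms $\cA^n\to L(\rr^n)$ compatible with
concatenation. After conjugating by them, we may assume that $L(\rr^n)=\cA^n$, and that $L$
preserves monoidal products and symmetries under the usual identifications.

If a composite of two learners is an identity, then the product of their parameter sets is a
point, so each of them is a point. Every plain function $f$ is the composite of
$a\mapsto(a,f(a))$, which has a retraction, and a projection, which has a section. So $L(f)$
has a one-point parameter set. We denote its implementation again by $f$, and its request at
$a$ by $f_a^*$.

A coordinate projection is a monoidal product of an identity and copies of the map
$\rr\to\rr^0$, so it is implemented by the corresponding projection of $\cA^n$. The
implementations therefore make $\cA$ a $C^\infty$-ring.

\paragraph{Adding requests}
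For $a\in\cA$, let $F_a$ be a copy of the set $\cA$, regarded as the set of labels at $a$.
Thus $f_a^*$ is a function $\prod_jF_{f_j(a)}\to\prod_iF_{a_i}$. The diagonal $\rr\to\rr^2$
and the map $\rr\to\rr^0$ form a commutative comonoid, and every plain function is a
homomorphism between powers of this comonoid. Their requests therefore make each $F_a$ a
commutative monoid, and each $f_a^*$ is a homomorphism between the product monoids.

Such a homomorphism is a matrix of homomorphisms. The request of a coordinate projection is
the inclusion of the corresponding factor. So the $(i,j)$ entry of $f_a^*$ is the $i$th
component of $(f_j)_a^*$, which we write as $d_if_j(a)\colon F_{f_j(a)}\to F_{a_i}$.
Functoriality becomes
\begin{equation}\label{eq.chain}
 d_i(g\circ f)(a)=\sum_j d_if_j(a)\circ d_jg(f(a)).
\end{equation}
Also, $d_i$ of the $i$th coordinate function is the identity, and $d_i$ of any other
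coordinate function is zero. By \eqref{eq.chain}, $d_if=0$ whenever $f$ does not depend on
its $i$th variable.

\paragraph{The module}
Let $\add,\subt,\mul\colon\rr^2\to\rr$ be sum, difference and product. Put $M=F_0$, and define
homomorphisms
\[
 c_a=d_1\add(0,a)\colon F_a\to M,\qquad \lambda_a=d_1\mul(0,a)\colon M\to M.
\]
Apply $d_1$ to the identity $(x+y)-y=x$ at $(0,a)$, and to $(x-y)+y=x$ at $(a,a)$. This shows
that $c_a$ is invertible, with inverse $d_1\subt(a,a)$.

The identities $x+0=x=0+x$ give $d_1\add(0,0)=d_2\add(0,0)=\id$. Now apply $d_t$, at $t=0$, to
\[
 t(x+y)=tx+ty,\qquad t(xy)=(tx)y,\qquad t\cdot1=t,\qquad t\cdot0=0.
\]
We obtain $\lambda_{a+b}=\lambda_a+\lambda_b$, $\lambda_{ab}=\lambda_a\lambda_b$,
$\lambda_1=\id$ and $\lambda_0=0$. In particular $\lambda_{-1}$ provides additive inverses, so
$M$ is an $\cA$-module. It has the same cardinality as $\cA$.

\paragraph{Requests of plain functions}
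Since $0\cdot y$ is constant in $y$, we have $d_2\mul(0,b)=0$ for all $b\in\cA$. So for any
smooth $g(t,x)$, equation \eqref{eq.chain} gives $d_t(tg)(0,a)=\lambda_{g(0,a)}$. Given a smooth
$f\colon\rr^n\to\rr$, take $g(t,x)=\int_0^1\partial_if(x+ste_i)\,ds$. Then
$g(0,x)=\partial_if(x)$, and we have Hadamard's identity
\[
 f(x+te_i)=t\,g(t,x)+f(x).
\]
Applying $d_t$ at $(0,a)$ yields
\[
 c_{a_i}\circ d_if(a)=\lambda_{\partial_if(a)}\circ c_{f(a)}.
\]
Hence, if we read every label through the bijections $c_a$, coordinate by coordinate, then
$f_a^*=Df(a)^\top$ for all plain $f$. This relabelling is conjugation by invertible learners
with identity implementations, and it replaces $L$ by a monoidally isomorphic functor.

\paragraph{The optimiser}
A representative of $L(\kappa_\rr)$ is precisely an optimiser $(S,\pi,u)$. Since
$\kappa_{\rr^k}$ is a monoidal power of $\kappa_\rr$, the factorisation \eqref{eq.factor} shows
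that $L$ is given by \eqref{eq.general}.

Assume that $S$ is non-empty. Define $\beta\colon S\to\cA^{\nn}$ by letting $\beta(s)_t$ be the
value of $\pi$ after $t$ applications of $u(-,0)$ to $s$. Then $\beta(u(s,0))=T\beta(s)$. Put
\[
 \ell_s(m)=T\beta(s)-\beta(u(s,m)),
\]
so that $\ell_s(0)=0$. We apply $\beta$ and $\ell$ coordinatewise to tuples.

For an isometry $\varphi(p)=Op+v$ of $\rr^k$, the equation $(\rr^k,\varphi)=\kappa_{\rr^k}$
provides a bijection $h$ of $S^k$ with $\pi h=\varphi\pi$ and $u(hs,m)=h\,u(s,O^\top m)$. It
follows that
\begin{equation}\label{eq.rot}
 \beta(hs)=O\beta(s)+v\mathbf 1,\qquad \ell_{hs}(m)=O\,\ell_s(O^\top m).
\end{equation}
Take $k=2$, $v=0$ and
$O=\left(\begin{smallmatrix}\alpha&-\gamma\\ \gamma&\alpha\end{smallmatrix}\right)$, where
$\alpha^2+\gamma^2=1$. For all $s=(s_1,s_2)\in S^2$ and $m,m'\in M$, the first coordinate of the
second equation reads
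\[
 \ell_{(hs)_1}(m)=\alpha\,\ell_{s_1}(\alpha m+\gamma m')-\gamma\,\ell_{s_2}(\alpha m'-\gamma m).
\]
Setting $m=0$ gives $\alpha\,\ell_{s_1}(\gamma m')=\gamma\,\ell_{s_2}(\alpha m')$. With
$\alpha=\gamma$, this shows that $\ell_{s_1}=\ell_{s_2}$; call the common function $\ell$. With
arbitrary $\alpha\ne0$, it shows that $\ell$ commutes with multiplication by $\gamma/\alpha$,
which can be any real number. The displayed equation with $\alpha=\gamma$ now becomes
$\ell(2m)=\ell(m+m')+\ell(m-m')$. Thus $\ell$ is $\rr$-linear.

Finally, let $S'=\beta(S)$. By \eqref{eq.rot}, $S'\times S'$ is stable under rotations. For
$x\in S'$, rotating $(x,x)$ shows that $0$ and $\sqrt2\,x$ lie in $S'$, and rotating $(x,0)$
shows that $\alpha x\in S'$ for $|\alpha|\le1$. So $S'$ is closed under real scalars. Rotating
$(x,x')$ then shows that it is closed under sums. It contains $\mathbf 1$, by \eqref{eq.rot} for
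a translation. It is closed under $T$, and so it contains $\ell(M)$. Thus $S'$ and $\ell$ define a
linear optimiser. The surjection $\beta\colon S\to S'$ satisfies $\beta(s)_0=\pi(s)$ and
$\beta(u(s,m))=T\beta(s)-\ell(m)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.monoidal}]
Consider a rule of the stated form. As the coherence map
$\rr^n\times\rr^{n'}\to\rr^{n+n'}$, take the learner with one-point parameter set, identity
implementation, and request $(c_x\times c_{x'})^{-1}c_{(x,x')}$ at $(x,x')$. When labels are read
through $c$, this request is the identity of $M^{n+n'}$, and the rule acts separately on the two
factors of a monoidal product. Naturality and the coherence axioms follow.

Conversely, let $L$ be a monoidal learning rule. Apply the part of the preceding proof that
concerns plain functions to the restriction of $L$ to $\para^\infty$. Here $\cA=\rr$. The
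isomorphisms $\cA^n\to L(\rr^n)$ commute with the coordinate projections, so they have identity
implementations, and the $C^\infty$-ring structure is the usual one. We obtain a real vector space
$M$ and bijections $c_x\colon\rr^n\to M^n$ such that
\[
 c_a(f_a^*y)=Df(a)^\top c_{f(a)}(y)
\]
for smooth $f$. For each linear functional on $M$, its coordinatewise composite with $c$ is a
signal to which Lemma~\ref{lem.good} applies. Since functionals separate points, the equation holds
for all differentiable $f$.

By monoidality, the request of $\kappa_{P,A}=\kappa_P\parallel\id_A$, read through $c$, is the
projection onto the coordinates of $A$. So the request in \eqref{eq.standard} is that of
Proposition~\ref{prop.construct}.

Let $\theta$ be the signal of $L$, and put $\ell=\theta_0c_0^{-1}\colon M\to\rr$, where $0\in\rr$.
Goodness of the line $t\mapsto x+tv$ gives
\[
 \langle v,\theta_x(y)\rangle=\ell\Big(\sum_iv_i\,c_x(y)_i\Big).
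\]
Taking $v=e_i$ shows that $\theta_x(y)_i=\ell(c_x(y)_i)$. As $c_x$ is surjective, the equation for
general $v$ then says that $\ell$ is linear.
\end{proof}

\section{Proof of Theorem~\ref{thm.exist}}\label{app.exist}

\begin{lemma}\label{lem.count}
Let $F$ be a contravariant functor from the spaces $\rr^n$ and linear maps to sets of cardinality
at most $\cc$. If some $F(\rr^n)$ is non-empty, then $(|F(\rr^n)|)_{n\ge0}$ is admissible.
\end{lemma}

\begin{proof}
There are linear maps between any two of these spaces, so every $F(\rr^n)$ is non-empty. Let
$q\colon\rr^{n+1}\to\rr^n$ be the projection and $i$ its standard section. Then $F(q)$ is
injective, so the sequence is non-decreasing.

If it increases from $n$ to $n+1$, choose $y\in F(\rr^{n+1})$ outside the image of $F(q)$. For
$t\in\rr$, define $N_t\colon\rr^n\times\rr^2\to\rr^n\times\rr$ by $N_t(v,s,s')=(v,s+ts')$. Given
$t\ne t'$, the linear map
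\[
 j(v,s)=\Big(v,\ \frac{-t's}{t-t'},\ \frac{s}{t-t'}\Big)
\]
satisfies $N_tj=\id$ and $N_{t'}j=iq$. If $F(N_t)y=F(N_{t'})y$, then applying $F(j)$ gives
$y=F(q)F(i)y$, contrary to the choice of $y$. So the elements $F(N_t)y$ are distinct, and
$|F(\rr^{n+2})|=\cc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.exist}]
We treat the three parts in turn.

\paragraph{Necessity in (a)}
Let $\theta$ be the signal of a learning rule. If $f$ is an affine bijection, then $f_a^*$ is a
bijection, and by \eqref{eq.request} it carries $\theta_{f(a)}^{-1}(\xi)$ onto
$\theta_a^{-1}(Df^\top\xi)$. So the size of a fibre depends only on $n$ and on whether $\xi=0$. Call
these sizes $\zeta_n$ and $\nu_n$.

Again by \eqref{eq.request}, the sets $\theta_0^{-1}(0)\subseteq\rr^n$ form a contravariant functor
of $\rr^n$, on which a linear map $N$ acts by $N_0^*$. So do the sets
$\theta_0^{-1}(1,0)\subseteq\rr\times\rr^n$, on which $N$ acts by $(\id_\rr\times N)_0^*$. Their
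sizes are $\zeta_n$ and $\nu_{n+1}$ respectively. We have $\zeta_0=1$, and some $\nu_n$ is non-zero
because $\theta\ne0$. Lemma~\ref{lem.count} shows that both sequences are admissible.

\paragraph{Sufficiency in (a)}
We construct $G$ and $\tau$ as in Proposition~\ref{prop.construct}, so that the fibres of $\tau$
have the prescribed sizes. Choosing bijections fibre by fibre then gives $c_x$ with
$\tau c_x=\theta_x$.

Note that $\zeta_0=1$. If $(\zeta_n)$ is not constant, let $m\ge1$ be least with $\zeta_m>1$, and
choose a set $X$ with $1+|X|=\zeta_m$. Otherwise put $m=1$ and $X=\varnothing$. Choose a set $K$ of
size $\nu_1$ and an element $k_0\in K$. If $(\nu_n)$ is not constant, let $m'\ge2$ be least with
$\nu_{m'}>\nu_1$, and choose a set $Y$ with $\nu_1+|Y|=\nu_{m'}$. Otherwise put $m'=2$ and
$Y=\varnothing$.

Let $G(V)$ be the disjoint union of a point $*$ and the following three sets, on which a linear map
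$N\colon V\to V'$ acts as indicated.
\begin{itemize}
\item Pairs $(W,x)$, where $W\subseteq V$ is an $m$-dimensional subspace and $x\in X$. Such a pair
goes to $(NW,x)$ if $N$ is injective on $W$, and to $*$ otherwise.
\item Pairs $(\xi,k)$, where $0\ne\xi\in V$ and $k\in K$. Such a pair goes to $(N\xi,k)$ if
$N\xi\ne0$, and to $*$ otherwise.
\item Triples $(\xi,W,y)$, where $W\subseteq V$ is an $m'$-dimensional subspace, $0\ne\xi\in W$ and
$y\in Y$. Such a triple goes to $(N\xi,NW,y)$ if $N$ is injective on $W$, and to $G(N)(\xi,k_0)$
otherwise.
\end{itemize}
The point $*$ always goes to $*$. This is a functor, because $N'N$ is injective on a subspace $W$
exactly when $N$ is injective on $W$ and $N'$ is injective on $NW$.

Let $\tau$ be $0$ on $*$ and on the first set, and $\xi$ on the other two. It is natural. The number
of $m$-dimensional subspaces of $\rr^n$ is $0$, $1$ or $\cc$ according as $n<m$, $n=m$ or $n>m$. The
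same holds, with $m'$ in place of $m$, for the $m'$-dimensional subspaces containing a given non-zero
vector, since $m'\ge2$. By admissibility, the fibres of $\tau$ therefore have sizes $\zeta_n$ and
$\nu_n$.

\paragraph{Part (b)}
By Corollary~\ref{cor.monoidal}, the signal of a monoidal rule is $c_x$ followed by $\ell$ in each
coordinate. Here $\ell\ne0$, so its fibres are in bijection with $(\ker\ell)^n$. The real vector space
$\ker\ell$ has cardinality at most $\cc$, hence exactly $1$ or $\cc$. This proves necessity.

Conversely, take $M=\rr$ and $\ell=\id$ in the bijective case. In the other case, take $M=\rr^2$ and
let $\ell$ be the first projection. Choose the $c_x$ fibre by fibre and apply
Corollary~\ref{cor.monoidal}. If $\theta$ acts coordinatewise, choose $c_x$ for $x\in\rr$ and take
products. The coherence maps constructed in the proof of that corollary are then the usual
identifications.

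\paragraph{Part (c)}
We use Brouwer's invariance of domain: a continuous injection $\rr^n\to\rr^n$ is an open map.

Suppose that the rule is continuous. Then $\theta_p(y)=p-U_P(p,y)$ is jointly continuous. By
Remark~\ref{rem.onto}, there is $y\in\rr$ with $\theta_0(y)=1$. Fix $x\in\rr^n$, and consider
$I(w,a)=\langle w,a-x\rangle$, with parameter $w\in\rr^n$. As $w\mapsto I(w,-)$ is injective,
$L(\rr^n,I)$ has only one representative with this implementation. Its request $r$ is therefore
continuous and satisfies \eqref{eq.request}.

Put $s(w)=r(w,x,y)$. Then $\theta_x(s(w))=w$, so $s\colon\rr^n\to\rr^n$ is a continuous injection, and
its image is open. This image is also the fixed-point set of $s\theta_x$, so it is closed. Hence $s$ is
surjective and $\theta_x$ is bijective.

Conversely, suppose that $\theta$ is continuous and each $\theta_x$ is bijective. Then
$(x,y)\mapsto(x,\theta_x(y))$ is a continuous bijection of $\rr^{2n}$, and hence a homeomorphism. So
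$\theta_x^{-1}(\xi)$ is jointly continuous in $x$ and $\xi$. Proposition~\ref{prop.construct}, with
$G(\rr^n)=\rr^n$, $\tau=\id$ and $c_x=\theta_x$, now gives a continuous learning rule.
\end{proof}

\end{document}
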